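# Blow-up from exponentially small data: a short proof of Galkowski's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski proved that a spectrally stable semiclassical heat equation with drift and a cubic nonlinearity has solutions that start at size $e^{-c/h}$ and blow up in time $O(1)$. We prove this in half a page, by integrating the equation against a squared cosine that moves at constant velocity. In a separate section we show that the same computation gives the optimal exponent $c$.

## 1. The theorem and its history

Consider

$$
hu_t=Pu+u^3,\qquad P=h^2\Delta+h\,b\cdot\nabla+\mu-V,\qquad b=\nabla\rho,\qquad x\in\mathbb R^d. \tag{1}
$$

We keep the hypotheses of [G1]. Thus $\mu>0$, the functions $V$ and $\rho$ are smooth, $V\ge0$, and $V(x_0)=0$ for some $x_0$. For some $k,\gamma_0>0$,

$$
V\ge C^{-1}\langle x\rangle^k\ \text{ for large }|x|,\qquad
|\partial^\alpha V|\le C_\alpha\langle x\rangle^k,\qquad
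|\partial^2\rho|\le C\langle x\rangle^k,\qquad
|\nabla\rho|^2\ge4(\mu+\gamma_0).
$$

The last condition is responsible for the spectral stability of $P$.

The *solution* with data $0\le u_0\in C_c^\infty$ is the maximal smooth solution on $[0,T)\times\mathbb R^d$ that is bounded on compact time intervals. For small $h$ it exists, is unique, and has the two usual properties

$$
u\ge0,\qquad\text{and}\qquad \|u(t)\|_{L^\infty}\to\infty\ \text{ as }t\uparrow T\ \text{ if }T<\infty. \tag{2}
$$

This routine local theory is taken for granted in [G1]. For completeness we verify it in the Appendix.

**Theorem 1.** *For every $\delta>0$ there are $c,h_0>0$ with the following property. Let $0\le\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ on $x_0+[-1,1]^d$, and let $0<h<h_0$. Then the solution of (1) with $u_0=e^{-c/h}\chi$ has $T\le\delta$, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T$.*

This contains [G1, Theorem 1], where smallness is written as $\|u_0\|_{C^p}\le e^{-1/(Ch)}$ for $p=0,1,\dots$. Indeed, fix $\chi$ and put $C=2/c$. For every $p$,

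$$
\|u_0\|_{C^p}=\|\chi\|_{C^p}\,e^{-c/h}\le e^{-1/(Ch)}
$$

once $h$ is small in terms of $p$. If one wants $h_0$ independent of $p$ as well, one can instead take $\chi\le1$ and dilate it about $x_0$ until its derivatives of orders $1,\dots,p$ are small. This is allowed because $c$ and $h_0$ do not depend on $\chi$. Some dependence on $p$ is implicit in any form of the statement: a function whose derivatives all obey one bound is analytic, so it vanishes if it has compact support.

### Previous work

Sandstede and Scheel [SS] established the phenomenon for a one-dimensional equation with constant drift on a long interval. Galkowski [G1] adapted their approach to (1). He later proved an analogue on bounded domains, with constant drift, any power nonlinearity, and arbitrarily short blow-up time [G2, Theorem 2]. I know of no earlier proof for (1) other than that of [G1, §4], which has two stages.

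1. The solution is shown to reach size $1$. For this, a Dirichlet ground state is modified using Hopf's lemma and transported by the flow of the drift. The result is shown to be a viscosity subsolution of the linear equation, and a comparison theorem is applied.
2. The solution is multiplied by a special cutoff, again transported by the flow, and a differential inequality is derived for its average.

The inequality in the second stage has an additive error $O(h^2)$. That error would swamp exponentially small data, which is why the first stage is needed.

### What is new

We obtain a differential inequality with **no additive error**. It applies from time $0$, however small the data, so the first stage disappears. The flow of the drift is replaced by a straight line, and the cutoff estimates are replaced by completing one square. Beyond (2), the proof uses only integration by parts and Jensen's inequality.

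The tools are classical. Testing against an eigenfunction and applying Jensen's inequality is Kaplan's method [K]. Raising a test function to a power to absorb error terms is also familiar; see [MP]. The idea of following the drift is in [SS, G1].

Section 2 is the complete proof. Section 4, which is not needed for it, determines the optimal exponent. To my knowledge that result is also new.

## 2. Proof of Theorem 1

**Moving frame.** Put $X(t)=x_0-t\,b(x_0)$ and $v(t,y)=u(t,X(t)+y)\ge0$. Then

$$
hv_t=h^2\Delta v+h\,\beta\cdot\nabla v+(\mu-W)v+v^3,
$$

where $\beta(t,y)=b(X(t)+y)+\dot X(t)$ and $W(t,y)=V(X(t)+y)$. Both $\beta$ and $W$ vanish at $(0,0)$. So we can fix $0<r\le\min(1,\delta)$ such that

$$
W+\tfrac12|\beta|^2\le\mu/4\qquad\text{on }[0,r]\times Q,\quad Q=[-r,r]^d .
$$

**Test function.** Let

$$
\phi(y)=r^{-d/2}\prod_{j=1}^d\cos\frac{\pi y_j}{2r}.
$$

Then $\int_Q\phi^2=1$ and $\Delta\phi=-\lambda\phi$ with $\lambda=d\pi^2/(4r^2)$. Both $\phi^2$ and $\nabla(\phi^2)$ vanish on $\partial Q$. Expanding both sides shows that

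$$
h^2\Delta(\phi^2)-h\operatorname{div}(\beta\phi^2)
=2\left|h\nabla\phi-\tfrac12\beta\phi\right|^2
-\left(\tfrac12|\beta|^2+2\lambda h^2+h\operatorname{div}\beta\right)\phi^2. \tag{3}
$$

Take $h$ so small that $2\lambda h^2+h|\operatorname{div}\beta|\le\mu/4$ on $[0,r]\times Q$.

**Differential inequality.** Let $m(t)=\int_Qv\,\phi^2\,dy$ for $0\le t<\min(T,r)$. Integration by parts produces no boundary terms, so

$$
hm'=\int_Qv\left[h^2\Delta(\phi^2)-h\operatorname{div}(\beta\phi^2)+(\mu-W)\phi^2\right]dy+\int_Qv^3\phi^2\,dy .
$$

By (3) and the choices of $r$ and $h$, the bracket is at least $\frac\mu2\phi^2$. Since $v\ge0$, Jensen's inequality for the probability measure $\phi^2dy$ gives

$$
hm'\ge\tfrac\mu2\,m+m^3. \tag{4}
$$

As $m(0)>0$, we may separate variables:

$$
\min(T,r)\le h\int_{m(0)}^\infty\frac{ds}{\frac\mu2s+s^3}
=\frac h\mu\log\left(1+\frac{\mu}{2\,m(0)^2}\right). \tag{5}
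$$

Choose $c=\mu r/4$. Since $m(0)=e^{-c/h}$, the right side of (5) tends to $2c/\mu=r/2$ as $h\to0$. Hence $T<r\le\delta$ for all $h<h_0$, where $h_0$ does not depend on $\chi$. By (2), $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T$. ∎

## 3. Remarks

**Other data.** The bound (5) holds for all nonnegative data with $m(0)>0$, whatever their shape. For example, $m(0)\ge h^N$ gives $T=O(h|\log h|)$. This recovers the remark on polynomially small data in [G1].

**Other equations.** The derivation of (5) uses the equation only near $x_0$. It therefore applies to nonnegative solutions on any domain containing $x_0$, with any boundary condition. If $u^3$ is replaced by $u^q$ with $q>1$, then (4) holds with $m^q$, and the integral in (5), multiplied by $h$, still tends to $2c/\mu$. Thus the same argument gives the blow-up result of [G2, Theorem 2].

## 4. A complement: the optimal exponent

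Changing the path and the power of $\phi$ makes the argument sharp. For a piecewise $C^1$ path $X:[0,\tau]\to\mathbb R^d$, define

$$
A(X)=\int_0^\tau\ell(X,\dot X)\,dt,\qquad
\ell(x,w)=\mu-V(x)-\tfrac14|w+b(x)|^2 .
$$

Let $c_*$ be the supremum of $A(X)$ over all paths and all $\tau\ge0$. Such actions are familiar from Freidlin's work on reaction–diffusion equations [F]. The smoothing of a value function used in part (b) below is a standard device for convex Hamilton–Jacobi equations.

**Theorem 2.** *We have $0<c_*<\infty$, and the following hold.*

*(a) If $0<c<c_*$, there are $0\le\chi\in C_c^\infty$ and $\tau<\infty$ such that, for all small $h$, the solution with $u_0=e^{-c/h}\chi$ has $T\le\tau$.*

*(b) If $c>c_*$, then for all small $h$ every solution with $0\le u_0\le e^{-c/h}$ is global and tends uniformly to $0$.*

We shall use the following consequence of the hypotheses, which imply $|b|\le C\langle x\rangle^{k+1}$:

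$$
|b(x)|\le C_1\langle x\rangle\,(1+V(x)). \tag{6}
$$

*Proof.* A short piece of the line used in Section 2 has positive action, so $c_*>0$.

For $0\le\varepsilon\le\gamma_0$, let $A_\varepsilon(X)=A(X)+\varepsilon\tau$ and $c_\varepsilon=\sup A_\varepsilon$. The integrand $\ell+\varepsilon$ is negative off the compact set $K=\{V\le\mu+\gamma_0\}$. So it suffices to consider paths that begin and end in $K$. The bound $|b|^2\ge4(\mu+\gamma_0)$ gives $\ell+\varepsilon\le-\frac12w\cdot\nabla\rho$. Hence

$$
c_*\le c_\varepsilon\le\tfrac12\left(\max_K\rho-\min_K\rho\right)<\infty .
$$

Since $c_\varepsilon$ is convex and nondecreasing in $\varepsilon$, it tends to $c_*$ as $\varepsilon\downarrow0$.

**(a)** Choose a smooth path $X$ and $\eta>0$ such that $a(t)=\int_0^t(\ell(X,\dot X)-\eta)\,ds$ satisfies $a(\tau)>c$. Let $\chi=1$ near $X(0)$. Repeat Section 2 with this path and with the weight $\phi^n$, $n\ge2$, normalized to have integral $1$. Identity (3) becomes

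$$
\begin{aligned}
h^2\Delta(\phi^n)-h\operatorname{div}(\beta\phi^n)
={}&n(n-1)\phi^{n-2}\left|h\nabla\phi-\frac{\beta\phi}{2(n-1)}\right|^2\\
&-\left(\frac{n|\beta|^2}{4(n-1)}+n\lambda h^2+h\operatorname{div}\beta\right)\phi^n .
\end{aligned}
$$

Take $n$ large, then $r$ small, then $h$ small. We obtain $hm'\ge a'm+m^3$ for $t<\min(T,\tau)$. Thus $m>0$ and

$$
\left(e^{2a/h}m^{-2}\right)'\le-\frac2h\,e^{2a/h}.
$$

If $T>\tau$, integration gives $e^{2c/h}\ge\frac2h\int_0^\tau e^{2a/h}dt$. This is false for small $h$, since $a>c$ near $\tau$.

**(b)** Fix $\varepsilon\in(0,\gamma_0]$ with $c_\varepsilon<c$. Let $S(x)$ be the supremum of $A_\varepsilon$ over paths ending at $x$. Then $0\le S\le c_\varepsilon$. Appending a segment to a path gives

$$
S(x+sw)\ge S(x)+\int_0^s\big(\ell(x+\sigma w,w)+\varepsilon\big)\,d\sigma\qquad(s\ge0).
$$

Hence $S$ is locally Lipschitz. At each point of differentiability, $w\cdot\nabla S\ge\ell(x,w)+\varepsilon$ for all $w$. Taking $w=-b-2\nabla S$ yields

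$$
H(x,\nabla S)\le-\varepsilon\quad\text{a.e.},\qquad H(x,\xi)=|\xi|^2+b\cdot\xi+\mu-V .
$$

Next we show that $S$ has compact support. Put $\kappa=1/(2C_1)$. By (6), if $R$ is large and $|x|\ge R$, then

$$
\frac{\kappa|w|}{\langle x\rangle}\le\tfrac14|w+b|^2+\kappa^2+\tfrac12(1+V)\le-\ell(x,w)-\varepsilon .
$$

Split a path at its last visit to $\{|x|\le R\}$, if there is one. This gives

$$
S(x)\le\max\left\{0,\ c_\varepsilon-\kappa\log\frac{\langle x\rangle}{\langle R\rangle}\right\}\qquad(|x|\ge R),
$$

and the right side vanishes for large $|x|$.

The function $H$ is continuous and is convex in $\xi$. So a sufficiently fine mollification $\tilde S\in C_c^\infty$ of $S$ satisfies $0\le\tilde S\le c_\varepsilon$ and $H(x,\nabla\tilde S)\le-\varepsilon/2$ everywhere. Put $\bar u=\exp\big((\tilde S-c-\varepsilon t/4)/h\big)$. For small $h$,

$$
\frac{P\bar u+\bar u^3-h\bar u_t}{\bar u}
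=H(x,\nabla\tilde S)+h\Delta\tilde S+\bar u^2+\frac\varepsilon4
\le-\frac\varepsilon4+O(h)+e^{-2(c-c_\varepsilon)/h}\le0 .
$$

Thus $\bar u$ is a bounded supersolution with $\bar u(0,\cdot)\ge e^{-c/h}$. The comparison principle in the Appendix gives $0\le u\le\bar u$. By (2), $T=\infty$, and $u$ tends uniformly to $0$ because $\bar u$ does. ∎

## Appendix. The local theory

We use textbook facts about parabolic equations on balls: the weak maximum principle, local solvability and continuation of bounded solutions of the Dirichlet problem, and local regularity estimates [LSU, QS]. Let $h\le\min(1,1/(2C_1))$, with $C_1$ as in (6).

**Comparison.** By (6), the function $g=1+|x|^2$ satisfies $Pg\le(2d+1+\mu)g$. Let $\underline u$ and $\bar u$ be a bounded classical subsolution and supersolution of (1) on $[0,T']\times\mathbb R^d$, with $\underline u\le\bar u$ at $t=0$. Then $z=\underline u-\bar u$ satisfies

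$$
hz_t\le Pz+\theta z,\qquad \theta=\underline u^2+\underline u\,\bar u+\bar u^2 .
$$

Put $L=2d+1+\mu+\sup\theta$. For $\varepsilon>0$, the function $z-\varepsilon e^{Lt/h}g$ satisfies the same inequality. It is negative at $t=0$ and for large $|x|$, so it is nonpositive by the maximum principle on large balls. Letting $\varepsilon\to0$ gives $\underline u\le\bar u$. In particular, solutions are unique, and $u_0\ge0$ implies $u\ge0$.

**Existence.** Let $f$ be smooth with $0\le f\le N$. The solution of $hY'=\mu Y+Y^3$, $Y(0)=N$, exists up to the time

$$
t_*(N)=\frac h{2\mu}\log\left(1+\frac{\mu}{N^2}\right).
$$

It is a supersolution of (1), since $V\ge0$. Solve the Dirichlet problem on the ball $B_j$ with data $\chi_jf$, where $\chi_j\in C_c^\infty(B_j;[0,1])$ equals $1$ on $B_{j-1}$. These solutions lie between $0$ and $Y$, so they exist on $[0,t_*(N))$. Local regularity estimates hold up to $t=0$ because $f$ is smooth. Hence a subsequence converges locally, with all derivatives, to a solution of (1) with data $f$ and $0\le u\le Y$.

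**Continuation.** Restarting the maximal solution at a time $t<T$ gives $T-t\ge t_*(\|u(t)\|_{L^\infty})$. The function $t_*$ is positive and decreasing. So if $T<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T$. This proves (2).
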